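\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\calI}{{\cal I}}
\newcommand{\calX}{{\cal X}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Data Processing Inequalities for Finite-State Machines with Application to Multiple Hypothesis Testing and Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study time-invariant randomized machines with $S$ states that observe an unlimited i.i.d.\ sequence. Hellman and Cover solved the testing problem for two hypotheses in 1970, and the case of more hypotheses has remained open, even for coins. Starting from nested information measures that compare several replicas of a channel at once, we construct a measure of which an $S$-state machine retains at most $S-1$ samples' worth. For any number of coins, and for hypotheses from a one-parameter exponential or mixture family, this determines the number of states needed for prescribed error probabilities up to an additive constant, and hence the exact error exponent. A limiting form of the same inequality, together with a new machine, shows that the minimax mean square error in estimating the bias of a coin is $(1+o(1))/(6S)$. Only the order was known, and the classical machine has $1/4$ in place of $1/6$. Finally, for a distribution with $d$ free parameters, we show that the minimax error is of order $(\ln S/S)^{2/d}$ for every $d\ge3$, and we determine it up to a logarithmic factor for $d=2$.

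\vspace{0.2cm}
\noindent{\bf Index Terms:} Data processing inequality, finite memory, multiple hypothesis testing, error exponent, Markov chain tree theorem, parameter estimation.
\end{abstract}

\section{Introduction}

A converse theorem is often proved by finding a measure of information that cannot increase along a system, and comparing its largest value at the bottleneck with the value that good performance requires at the output. In inference with finite memory, the bottleneck is an automaton with $S$ states, and the number of observations is unlimited. Hellman and Cover \cite{HC70} showed that for two equiprobable hypotheses, the infimum of the error probability is $1/(1+\gamma^{(S-1)/2})$, where $\gamma$ is the ratio between the largest and the smallest values of the likelihood ratio. Variants of the binary problem are still being studied \cite{BSO20}, \cite{MP26}; see \cite{BOS24} for a survey.

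Much less is known for $M>2$ hypotheses. Special cases were considered by Sagalowicz \cite{Sag70} and Yakowitz \cite{Yak74}. Chandrasekaran and Lakshmanan \cite{CL78}, who describe the problem as open, treated three coins and found machines that are optimal up to one additional bit of memory. One bit is a factor of two in $S$, and hence in the error exponent. To the best of our knowledge, the exponent has not been determined even for three coins.

In the related problem of estimating the bias of a coin, Samaniego \cite{Sam73} gave a machine whose worst-case mean square error (MSE) is about $1/(4S)$. Leighton and Rivest \cite{LR86} used the Markov chain tree theorem to prove that the order $1/S$ is optimal. Jain and Tyagi \cite{JT18} viewed the same representation as an exponential family, and used counters with a designed stationary law to find the order of the memory needed for multiplicative accuracy. Berg, Ordentlich and Shayevitz \cite{BOS21} attained the order $1/S$ deterministically. These results leave the optimal constant open. For $d\ge2$ parameters, we know only of the elementary bounds: accuracy $\epsilon$ requires the order of $\epsilon^{-d}$ states, and estimating the parameters one after another uses the order of $\epsilon^{-(d+1)}$.

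Our approach comes from Merhav \cite{Merhav12}, who studied the nested information functionals of Gurantz \cite{Gurantz74}, a subclass of those of Zakai and Ziv \cite{ZZ75}. He showed that nesting power functions gives geometric means of arbitrarily many replicas of a channel, and that more than two replicas can give better converses. This is what the finite memory problem needs. A bound that examines two hypotheses at a time cannot see that different pairs compete for the same states.

We first describe the model and three basic facts about it (Section 2). We then choose the convex functions and derive a data processing inequality for machines (Section 3). This gives a converse for arbitrary hypotheses, which we match for coins and for one-parameter families (Section 4). Finally, we turn to estimation (Section 5), where we find the constant $1/6$ for a coin and the optimal order for every $d\ge3$.

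\section{Preliminaries and Basic Observations}

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $p$ on a finite alphabet $\calX$. A {\it machine} consists of $S$ states, an initial state, a transition kernel $T(s'|s,x)$, and an output $v(s)$ for each state. The states form a Markov chain with transition matrix
\[
P_p(s,s')=\sum_x p(x)T(s'|s,x).
\]
Let $\mu_p$ be the Ces\`aro limit of the law of the state, which exists for every finite chain. All error probabilities and MSEs are computed under $\mu_p$.

Our first observation is that converses need only be proved for irreducible machines. Let a machine return to its initial state with probability $\eta$ at every step, and delete the states that it can never reach. The new machine has at most $S$ states and is irreducible for every $p$ of full support. Its stationary law is an Abel average of the original laws, and so it tends to $\mu_p$ as $\eta\to0$. Our converses use only laws of full support, bounded losses, and either finitely many hypotheses or a fixed prior. They therefore pass to the limit.

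The second observation is the representation used in \cite{LR86}. By the Markov chain tree theorem \cite{AT89}, the stationary probability of a state $s$ in an irreducible chain is proportional to a sum over the spanning trees directed towards $s$, where each tree contributes the product of the transition probabilities along its edges. Expanding each factor $P_p(s,s')$ attaches a symbol $x_e$ to each edge $e$. Thus,
\begin{equation}\label{tree}
\mu_p(s)=\frac1{Z(p)}\sum_{\omega:\ \mathrm{root}(\omega)=s}c(\omega)\prod_{e\in\omega}p(x_e),
\end{equation}
where $\omega$ ranges over the labelled trees of positive weight, $c(\omega)>0$ does not depend on $p$, and the product has $S-1$ factors. In other words, the state has the law of a function of a random labelled tree.

The third observation concerns birth--death machines, as in \cite{HC70}, \cite{Sam73} and \cite{JT18}. Fix two symbols, called $0$ and $1$, and numbers $t_0,\ldots,t_{n-1}\in(0,1)$, and put $t_{-1}=0$, $t_n=1$. From state $k\in\{0,\ldots,n\}$, move up with probability $1-t_k$ on seeing $1$, move down with probability $t_{k-1}$ on seeing $0$, and otherwise stay. Then
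\begin{equation}\label{balance}
\mu_p(k)\,p(1)(1-t_k)=\mu_p(k+1)\,p(0)\,t_k .
\end{equation}
For any $c_0,\ldots,c_n>0$, the choice $t_k=c_k/(c_k+c_{k+1})$ gives $\mu_p(k)\propto c_kp(1)^kp(0)^{n-k}$. Now mark $J+1$ states, including both ends, with consecutive distances $L_1,\ldots,L_J$, and let the weights of the unmarked states tend to zero. For any real $u_1,\ldots,u_J$, we obtain machines with $1+\sum_jL_j$ states whose laws approach the law $(m_0,\ldots,m_J)$ on the marked states given by
\begin{equation}\label{ladder}
\frac{m_j}{m_{j-1}}=e^{L_j(\theta-u_j)},\qquad \theta=\ln\frac{p(1)}{p(0)}.
\end{equation}
The convergence is uniform in $\theta\in[-\infty,\infty]$, because $c_0$ and $c_n$ stay positive.

\section{A Multi-Replica Information Measure}

For positive distributions $P_0,\ldots,P_k$, the nested functional of \cite{Gurantz74}, \cite{Merhav12} is
\[
G=\sum_yP_0(y)\,Q_1\!\left(\frac{P_1(y)}{P_0(y)}\,Q_2\!\left(\frac{P_2(y)}{P_1(y)}\cdots Q_k\!\left(\frac{P_k(y)}{P_{k-1}(y)}\right)\cdots\right)\right).
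\]
As in \cite{Merhav12}, we take the inner functions to be concave powers. The argument of $Q_1$ is then $\prod_{i\ge1}P_i^{b_i}/P_0$, where $(b_i)$ can be any probability vector. For the outer function we take the decreasing convex function $Q_1(t)=t^{-\lambda}$. This gives
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\frac{\ln G}{\lambda}=\max_y\ \ln\frac{P_0(y)}{\prod_{i\ge1}P_i(y)^{b_i}} .
\end{equation}
Limits of this type also appear in \cite{FFHT24}, as tropical divergences. The data processing inequality for (\ref{limit}) is easy to check directly. If $P_0\le K\prod_iP_i^{b_i}$ pointwise, then H\"older's inequality gives $P_0(A)\le K\prod_iP_i(A)^{b_i}$ for every event $A$. Hence (\ref{limit}) cannot increase when $y$ is replaced by a function of $y$.

Given $M$ distributions, we let each of them play the role of $P_0$ in turn. Call a matrix of weights $w_{ji}\ge0$, with $w_{jj}=0$, {\it balanced} if
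\[
w_j:=\sum_iw_{ji}=\sum_iw_{ij}\qquad\mbox{for all } j,
\]
and define
\begin{equation}\label{measure}
\calI_w(P_1,\ldots,P_M)=\sum_{j=1}^M\max_y\sum_{i=1}^Mw_{ji}\ln\frac{P_j(y)}{P_i(y)} .
\end{equation}
The $j$-th term is $w_j$ times an expression of the form (\ref{limit}), and so $\calI_w$ obeys the data processing inequality. The purpose of the balance condition is that $\calI_w$ {\it does not depend on the normalization of its arguments}. Indeed, multiplying each $P_j$ by a constant $a_j>0$ adds $\sum_{j,i}w_{ji}(\ln a_j-\ln a_i)=0$.

This invariance removes the one complicated factor in (\ref{tree}), namely $Z(p)$. Let $p_1,\ldots,p_M$ have full support. By data processing, the value of $\calI_w$ for the state is at most its value for the random tree, and the latter may be computed from the unnormalized weights. The factor $c(\omega)$ cancels in every ratio, and the $j$-th term becomes
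\[
\max_\omega\sum_{e\in\omega}\sum_iw_{ji}\ln\frac{p_j(x_e)}{p_i(x_e)}
\le(S-1)\max_x\sum_iw_{ji}\ln\frac{p_j(x)}{p_i(x)} .
\]
Summing over $j$, we find that every irreducible $S$-state machine satisfies
\begin{equation}\label{dpi}
\calI_w(\mu_{p_1},\ldots,\mu_{p_M})\le(S-1)\,\calI_w(p_1,\ldots,p_M).
\end{equation}
The right-hand side plays the role of a generalized capacity of the memory.

\section{Application to Multiple Hypothesis Testing}

The output $v(s)$ is now one of $M$ hypotheses $p_1,\ldots,p_M$ of full support. We require the error probability under $p_j$ to be at most $\delta_j\in(0,1/2]$, and we write
\[
E_j=\ln\frac{1-\delta_j}{\delta_j}.
\]
Let $S^*(\delta_1,\ldots,\delta_M)$ be the smallest number of states for which this is possible.

\subsection{A Converse for Arbitrary Hypotheses}

Apply the data processing inequality once more, from the state to the decision. In the $j$-th term of (\ref{measure}), choose the decision $y=j$. Its probability is at least $1-\delta_j$ under $p_j$, and at most $\delta_i$ under $p_i$ for $i\neq j$. Thus, the value of $\calI_w$ for the decision is at least
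\[
\sum_{j,i}w_{ji}\ln\frac{1-\delta_j}{\delta_i}=\sum_jw_jE_j ,
\]
where we used the balance condition. Together with (\ref{dpi}), this shows that for all hypotheses and every balanced $w$,
\begin{equation}\label{converse}
\sum_jw_jE_j\le(S-1)\,\calI_w(p_1,\ldots,p_M).
\end{equation}
If $w$ is supported on one pair of hypotheses, (\ref{converse}) is the bound of Hellman and Cover.

\subsection{Coins and One-Parameter Families}

Suppose that there are two symbols, $0$ and $1$, and an ordering of the hypotheses, such that the numbers $\theta_j=\ln[p_j(1)/p_j(0)]$ are strictly increasing. For $1\le j<M$, define
\[
\Delta_j=\theta_{j+1}-\theta_j,\qquad
\sigma_j(x)=\frac1{\Delta_j}\left[\ln\frac{p_{j+1}(x)}{p_{j+1}(0)}-\ln\frac{p_j(x)}{p_j(0)}\right].
\]
We assume that
\begin{equation}\label{cond}
0\le\sigma_1(x)\le\cdots\le\sigma_{M-1}(x)\le1\qquad\mbox{for all }x\in\calX .
\end{equation}
This condition holds for distinct hypotheses in each of the following cases.
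\begin{enumerate}
\item Any number of coins. Here $\sigma_j(0)=0$, $\sigma_j(1)=1$, and $\theta_j$ is the log-odds of coin $j$.
\item Any two hypotheses. Let $0$ minimize and $1$ maximize $p_2/p_1$.
\item Exponential families, $p_j(x)\propto h(x)e^{a_jf(x)}$. Let $0$ minimize and $1$ maximize $f$. Then $\sigma_j(x)=[f(x)-f(0)]/[f(1)-f(0)]$ for all $j$.
\item Mixture families, $p_j=(1-a_j)P+a_jP'$. Let $0$ minimize and $1$ maximize $P'/P$. Then $p_j(x)=\alpha_xp_j(0)+\beta_xp_j(1)$ with $\alpha_x,\beta_x\ge0$. The $\sigma_j(x)$ are successive chord slopes of the convex function $\ln(\alpha_x+\beta_xe^\theta)$, whose derivative lies in $[0,1]$.
\end{enumerate}

\begin{theorem}\label{thm1}
Assume (\ref{cond}), and let $w_j=1/\Delta_{j-1}+1/\Delta_j$, with $1/\Delta_0=1/\Delta_M=0$. Then for all $\delta_1,\ldots,\delta_M\in(0,1/2]$,
\begin{equation}\label{twosided}
1+\sum_{j=1}^Mw_jE_j\ \le\ S^*(\delta_1,\ldots,\delta_M)\ \le\ M+\sum_{j=1}^Mw_j(E_j+\ln4).
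\end{equation}
In particular, the infimum $P_e(S)$ of the maximal error probability over $S$-state machines satisfies
\begin{equation}\label{exponent}
\lim_{S\to\infty}\frac{-\ln P_e(S)}{S}=\left(2\sum_{j=1}^{M-1}\frac1{\Delta_j}\right)^{-1}.
\end{equation}
\end{theorem}

For the lower bound, take $w_{j,j+1}=w_{j+1,j}=1/\Delta_j$, and let all other weights be zero. To compute $\calI_w(p_1,\ldots,p_M)$, we may divide each $p_j$ by $p_j(0)$. The terms of (\ref{measure}) are then
\[
\max_x[-\sigma_1(x)],\qquad
\max_x[\sigma_{j-1}(x)-\sigma_j(x)]\quad(1<j<M),\qquad
\max_x\sigma_{M-1}(x).
\]
By (\ref{cond}), the last term is at most $1$ and the others are at most $0$. Hence $\calI_w(p_1,\ldots,p_M)\le1$, and (\ref{converse}) gives the left inequality in (\ref{twosided}).

For the upper bound, put $A_j=E_j+\ln4$, so that $e^{-A_j}\le1/4$. Use the machine (\ref{ladder}) with one marked state for each hypothesis. Between the marked states of hypotheses $j$ and $j+1$, take
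\[
L_j=\left\lceil\frac{A_j+A_{j+1}}{\Delta_j}\right\rceil,\qquad u_j=\theta_j+\frac{A_j}{L_j}.
\]
The exponent $L_j(\theta-u_j)$ is at most $-A_j$ for $\theta\le\theta_j$, and at least $A_{j+1}$ for $\theta\ge\theta_{j+1}$. Under $p_i$, the first step away from the $i$-th marked state, in either direction, therefore multiplies the probability by at most $e^{-A_i}$. Each further step multiplies it by at most $1/4$. The odds of an error are thus at most
\[
2e^{-A_i}\left(1+\frac14+\frac1{16}+\cdots\right)=\frac83e^{-A_i}<4e^{-A_i}=\frac{\delta_i}{1-\delta_i}.
\]
The inequality is strict, and so it survives when the unmarked states have small positive weights. The number of states is $1+\sum_jL_j\le M+\sum_jw_jA_j$. This proves (\ref{twosided}), and (\ref{exponent}) follows by taking all $\delta_j$ equal.

The two sides of (\ref{twosided}) differ by a constant that does not depend on the error probabilities. It follows that positive exponents $e_1,\ldots,e_M$ are simultaneously achievable if and only if $\sum_jw_je_j\le1$. It also follows that (\ref{exponent}) is the Bayesian exponent for every positive prior.

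It is instructive to compare (\ref{exponent}) with the best pairwise bound, which is $\min_j\Delta_j/2$. For equally spaced $\theta_j$, that bound is too large by a factor of $M-1$. For example, the exponent for the three coins $1/4$, $1/2$, $3/4$ is $(\ln3)/4$, whereas the pairwise bound is $(\ln3)/2$. The difference is due to the terms with $1<j<M$, each of which involves three replicas.

\section{Application to Estimation Theory}

Let $\calX=\{0,1,\ldots,d\}$, and identify $p$ with the vector $(p(1),\ldots,p(d))$. The outputs $v(s)$ are now points of $[0,1]^d$. The minimax MSE is
\[
D_d(S)=\inf\ \sup_p\sum_s\mu_p(s)\,|v(s)-p|^2,
\]
where the infimum is over $S$-state machines, the supremum is over all distributions on $\calX$, and $|\cdot|$ is the Euclidean norm.

\subsection{The Bias of a Coin}

\begin{theorem}\label{thm2}
As $S\to\infty$,
\[
\frac{1-O(S^{-1/2})}{6S}\le D_1(S)\le\frac{1+O(S^{-1/5})}{6S}.
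\]
\end{theorem}

Write $p=p(1)$, $q=1-p$ and $\theta=\ln(p/q)$, so that $\mathrm{d}p=pq\dd\theta$. When the hypotheses of Section 4.2 become dense, the three-replica terms turn into second derivatives, and (\ref{dpi}) takes the form
\begin{equation}\label{dense}
\int_{-\infty}^{\infty}\max_s\left[-\frac{\partial^2}{\partial\theta^2}\ln\mu_\theta(s)\right]\mathrm{d}\theta\le S-1 .
\end{equation}
We verify this directly. By (\ref{tree}), $\mu_\theta(s)=\tau_s(\theta)e^{-F(\theta)}$, where $\tau_s$ is a nonnegative combination of $1,e^\theta,\ldots,e^{(S-1)\theta}$, and $F=\ln\sum_s\tau_s$. By H\"older's inequality, $\ln\tau_s$ is convex, and so the integrand is at most $F''$. Since $0\le F'\le S-1$, we obtain (\ref{dense}). The Fisher information $J(\theta)$ of the state is the mean of the expression in brackets. Hence
\begin{equation}\label{fisher}
\int J(\theta)\dd\theta\le S-1 .
\end{equation}

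We combine (\ref{fisher}) with the weighted van Trees argument \cite{GL95}. Give $\theta$ the prior density $\pi(\theta)=6(pq)^2$, let $D$ be the Bayes MSE of the machine, and let $\psi=(pq)^{1+\eta}$ with $\eta>0$. Integration by parts and Jensen's inequality give
\[
\sum_s\int(v(s)-p)\,\frac{\partial}{\partial\theta}[\psi\mu_\theta(s)]\dd\theta
=\int_0^1(pq)^{1+\eta}\dd p\ge6^{-1-\eta}.
\]
By the Cauchy--Schwarz inequality, the square of the left-hand side is at most
\[
D\int\frac{\psi^2J+(\psi')^2}{\pi}\dd\theta ,
\]
where the cross term vanishes because $\sum_s\mu_\theta(s)=1$. Now $\psi^2/\pi\le1/6$, and
\[
\int\frac{(\psi')^2}{\pi}\dd\theta
\le\frac{(1+\eta)^2}6\int_0^1(pq)^{2\eta-1}|1-2p|\dd p\le\frac{(1+\eta)^2}{6\eta}.
\]
Using (\ref{fisher}), we conclude that
\[
D_1(S)\ge\frac{6^{-2\eta}}{6\,[S-1+(1+\eta)^2/\eta]} .
\]
The choice $\eta=S^{-1/2}$ proves the lower bound.

This derivation also suggests the machine. To have the same MSE for all $p$, the budget (\ref{fisher}) should be spent in proportion to $(pq)^2\dd\theta=pq\dd p$. Accordingly, we use the birth--death machine (\ref{balance}) with $n=S-1$, with outputs $v(k)=t_k$, and with
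\begin{equation}\label{design}
t_k=H^{-1}\!\left(\frac{k+1}S\right),\qquad H(t)=(1-\eta)(3t^2-2t^3)+\eta t,\qquad\eta=S^{-1/5}.
\end{equation}
The linear term reserves some states for the ends of the interval. Appendix A shows that this machine attains the upper bound. The choice $H(t)=t$ gives the binomial stationary law of Samaniego's machine, which thus needs asymptotically $50\%$ more states for the same worst-case MSE.

\subsection{Larger Alphabets}

For a coin, accuracy $\epsilon$ costs the order of $\epsilon^{-2}$ states, although $\epsilon^{-1}$ states suffice to store the answer. One might expect this extra factor of $1/\epsilon$ to persist in every dimension. It turns out to shrink to a logarithm, which cannot be removed.

\begin{theorem}\label{thm3}
For every $d\ge2$, there are constants $c,C>0$, depending only on $d$, such that for all large $S$,
\[
c\left(\frac{\ln S}S\right)^{2/d}\le D_d(S)\le C\left(\frac{\ln S}S\right)^{2/d}\qquad\mbox{if }d\ge3,
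\]
and $c\,(\ln S)/S\le D_2(S)\le C(\ln S)^2/S$.
\end{theorem}

The upper bound rests on the dependence on the spacing in Theorem \ref{thm1}. Deciding among biases that are $h$ apart costs the order of $h^{-2}$ states, and this cost is multiplied by the number of values that must be remembered in the meantime. The fine decisions should therefore be made first, while the memory is nearly empty. We determine the binary digits of all the coordinates from the least significant digit upwards, an order familiar from phase estimation \cite{Kitaev95}. The decisions are made by a chain of testing modules, as in \cite{BOS21}. At scale $h$, about $(h/\epsilon)^d$ values are remembered, and so the cost is about $\epsilon^{-d}h^{d-2}$, apart from a logarithmic factor. The finest scale dominates for $d=1$, and the coarsest scale dominates for $d\ge3$. The details are in Appendix B.

For the lower bound, we extend the cut argument of \cite{HC70} from two hypotheses to a continuum of them. Appendix C shows that each of the order of $\epsilon^{-d}$ possible estimates needs the order of $\ln(1/\epsilon)$ states of its own.

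\section{Conclusion}

Balanced sums of multi-replica divergences are insensitive to normalization, and this makes them suitable for the stationary laws of automata. The resulting inequality solves the multiple hypothesis problem for coins and for the families satisfying (\ref{cond}), up to an additive constant in the number of states. Its limiting form gives the exact asymptotic minimax MSE for a coin. For $d\ge3$ parameters, we have found the exact order of the minimax MSE. Two questions remain open. For hypotheses that do not satisfy (\ref{cond}), we have only the converse (\ref{converse}), which we do not claim to be tight. For $d=2$, where all scales contribute to the cost of our machine, the bounds differ by a factor of $\ln S$.

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
{\bf Analysis of the Machine (\ref{design})}

Fix $p\in[0,1]$, and write $\mu=\mu_p$. Let $g_k=t_k-t_{k-1}$ for $0\le k\le n$. By the mean value theorem, $g_k=1/[SH'(\xi_k)]$ for some $\xi_k\in[t_{k-1},t_k]$. Since $H'(t)=6(1-\eta)t(1-t)+\eta$,
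\begin{equation}\label{gaps}
g_k\le g:=\frac1{\eta S},\qquad\xi_k(1-\xi_k)\,g_k\le\frac1{6(1-\eta)S}.
\end{equation}
Put $y_k=pt_k+qt_{k-1}\in[t_{k-1},t_k]$, and note that $y_k-p=qt_{k-1}-p(1-t_k)$. By (\ref{balance}) and summation by parts,
\begin{equation}\label{stein}
V:=\sum_{k=0}^n\mu(k)(y_k-p)^2=\sum_{k=0}^{n-1}\mu(k)\,p(1-t_k)\,(y_{k+1}-y_k).
\end{equation}
Here $y_{k+1}-y_k=pg_{k+1}+qg_k$. In particular, $V\le g$, and so $\sum_k\mu(k)|y_k-p|\le\sqrt g$. For $\xi\in\{\xi_k,\xi_{k+1}\}$,
\[
p(1-t_k)\le\xi(1-\xi)+|p-\xi|+|t_k-\xi|\le\xi(1-\xi)+|p-y_k|+3g .
\]
Use this in (\ref{stein}), with $\xi=\xi_{k+1}$ for the term $pg_{k+1}$ and with $\xi=\xi_k$ for the term $qg_k$. By (\ref{gaps}),
\[
V\le\frac1{6(1-\eta)S}+g^{3/2}+3g^2 .
\]
Since $|t_k-y_k|\le g$, the MSE is at most
\[
(\sqrt V+g)^2\le\frac1{6(1-\eta)S}+3g^{3/2}+4g^2 .
\]
With $\eta=S^{-1/5}$ and $g=S^{-4/5}$, this is $[1+O(S^{-1/5})]/(6S)$, uniformly in $p$.

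\section*{Appendix B}
\renewcommand{\theequation}{B.\arabic{equation}}\setcounter{equation}{0}
{\bf The Upper Bound of Theorem \ref{thm3}}

We first construct a module. Let $0<h\le1$ and $E\ge2$, and let $\Lambda$ be a coset of $h\mathbb Z$. The module has at most $7E/h^2$ states and reads i.i.d.\ bits of bias $r\in[0,1]$. It stops with probability one and returns a point $y\in\Lambda\cap(-h/2,1+h/2)$ such that
\begin{equation}\label{module}
\Pr\{|y-r|>0.6h\}\le3e^{-E}\qquad\mbox{for all }r\in[0,1].
\end{equation}

Let $y_0<\cdots<y_J$ be the points of $\Lambda$ in $(-h/2,1+h/2)$. Then $J\le2/h$, every $r$ is within $h/2$ of some $y_j$, and the midpoints $y_j-h/2$, $1\le j\le J$, lie in $(0,1)$. Use (\ref{ladder}) with $L_j=\lceil2.5E/h\rceil\le3E/h$, and with $u_j$ equal to the log-odds of $y_j-h/2$. Label the $j$-th marked state by $y_j$, and the unmarked states by $y_0$. The number of states is at most $1+6E/h^2\le7E/h^2$.

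The derivative of the log-odds is at least $4$. Hence $y_j>r+0.6h$ implies $m_j/m_{j-1}\le e^{-0.4hL_j}\le e^{-E}$, and symmetrically for $y_j<r-0.6h$. Summing two geometric series, we see that under the law $(m_j)$, the event in (\ref{module}) has probability at most $2/(e^E+1)<2e^{-E}$. For $r\in\{0,1\}$ this holds by continuity.

At each step, the module stops with a small probability $\eta$ and returns the label of its current state. From any state, a run of the more likely bit leads to the same end of the chain, with a probability bounded below uniformly in $r$. The chain therefore mixes uniformly in $r$, and the law of the stopping state tends uniformly to the stationary law as $\eta\to0$. Taking first the unmarked weights and then $\eta$ small enough gives (\ref{module}).

We now assemble the machine. Let $\epsilon=2^{-m}$, $h_\ell=2^\ell\epsilon$ and $E_\ell=(\ell+1)\ln8$. Start with $\Lambda_{i,0}=\epsilon\mathbb Z$ for $i=1,\ldots,d$. In round $\ell=0,\ldots,m$, and for $i=1,\ldots,d$ in turn, run the module with parameters $(h_\ell,E_\ell,\Lambda_{i,\ell})$ on the bits ${\bf 1}\{X=i\}$. If it returns $y_{i,\ell}$, retain only the coset
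\[
\Lambda_{i,\ell+1}=y_{i,\ell}+h_{\ell+1}\mathbb Z .
\]
The state of the machine consists of $\ell$, $i$, the $d$ current cosets and the state of the module. After round $m$, the machine enters an absorbing state that records the final cosets. These have spacing $2$, and so they determine the points $y_{i,m}\in(-1/2,3/2)$. The $i$-th output is $y_{i,m}$, clipped to $[0,1]$.

Fix $i$, and call round $\ell$ {\it good} if $|y_{i,\ell}-p(i)|\le0.6h_\ell$. Each module reads fresh symbols, and so round $\ell$ is bad with probability at most $3\cdot8^{-(\ell+1)}$. Suppose that rounds $\ell$ and $\ell+1$ are both good. Then $y_{i,\ell+1}-y_{i,\ell}$ is a multiple of $2h_\ell$ of magnitude at most $1.8h_\ell$, and hence it is zero. Consequently, the final error is at most $0.6\epsilon$ if no round is bad, and at most $1.2h_\ell$ if $\ell$ is the last bad round. For $\ell=m$, the latter bound holds because of the clipping. The MSE of each coordinate is therefore at most
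\[
0.36\epsilon^2+\sum_{\ell\ge0}3\cdot8^{-(\ell+1)}(1.2\cdot2^\ell\epsilon)^2=1.44\epsilon^2 .
\]

While coordinate $i$ is processed in round $\ell$, the cosets can take $2^{\ell d+i-1}$ values. Since $7\ln8<15$, the total number of states is at most
\[
2^{(m+1)d}+15\cdot2^d\epsilon^{-2}\sum_{\ell=0}^m(\ell+1)2^{(d-2)\ell}.
\]
This is $O(\epsilon^{-2}\ln^2(1/\epsilon))$ for $d=2$, and $O(\epsilon^{-d}\ln(1/\epsilon))$ for $d\ge3$. Choosing the largest $m$ for which it does not exceed $S$ gives the upper bounds.

\section*{Appendix C}
\renewcommand{\theequation}{C.\arabic{equation}}\setcounter{equation}{0}
{\bf The Lower Bound of Theorem \ref{thm3}}

Let $\pi$ be the uniform prior on the cube $\Theta=[1/(4d),1/(2d)]^d$, whose diameter is less than $1$. On $\Theta$ we have $p(0)\ge1/2$. With $\beta=4d$, it follows that $|\ln p(x)-\ln z(x)|\le\beta|p-z|$ for all $p,z\in\Theta$ and all symbols $x$. Hence, for every state $s$ and every set of states $B$,
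\begin{equation}\label{lip}
e^{-\beta|p-z|}P_z(s,B)\le P_p(s,B)\le e^{\beta|p-z|}P_z(s,B).
\end{equation}
Consider an irreducible machine with Bayes MSE at most $\epsilon^2$, where $\epsilon$ is small in terms of $d$. Let $\bar\mu$ be the marginal law of the state, and let $\nu_s$ be the posterior law of $p$ given the state $s$.

For $z\in\Theta$, let $\phi(p)=4-|p-z|^2/\epsilon^2$, with positive and negative parts $\phi^+$ and $\phi^-$. For $k\ge0$, define
\[
\phi_k(p)=\phi^+(p)e^{2k\beta|p-z|}-\phi^-(p)e^{-2k\beta|p-z|},\qquad
A_k(z)=\left\{s:\ \int\phi_k\dd\nu_s>0\right\}.
\]
The functions $\phi_k$ are nondecreasing in $k$, and so the sets $A_k(z)$ are nested.

We first show that {\it if $A=A_k(z)$ is neither empty nor the whole state space, then $A_{k+1}(z)$ is strictly larger.} By stationarity, for every $p$,
\[
\sum_{s\in A}\mu_p(s)P_p(s,A^c)=\sum_{s\notin A}\mu_p(s)P_p(s,A).
\]
Multiply both sides by $\phi_{k+1/2}(p)$ and integrate with respect to $\pi$. By (\ref{lip}),
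\[
P_z(s,B)\,\phi_k(p)\le P_p(s,B)\,\phi_{k+1/2}(p)\le P_z(s,B)\,\phi_{k+1}(p),
\]
and therefore
\[
\sum_{s\in A}\bar\mu(s)P_z(s,A^c)\int\phi_k\dd\nu_s\le\sum_{s\notin A}\bar\mu(s)P_z(s,A)\int\phi_{k+1}\dd\nu_s .
\]
The left-hand side is positive, by irreducibility and the definition of $A$. Thus some $s\notin A$ belongs to $A_{k+1}(z)$.

Next, let $K=\lfloor\ln(1/\epsilon)/(2\beta)\rfloor$. We show that {\it $A_K(z)$ and $A_K(z')$ are disjoint whenever $|z-z'|>50\epsilon$.} Write $r=|p-z|$, so that $e^{2K\beta r}\le\epsilon^{-r}$. Since $\phi^+$ vanishes for $r>2\epsilon$, we have $\phi_K\le4\epsilon^{-2\epsilon}\le4e^{2/e}<9$ everywhere. For $\epsilon\le r\le1$, we have
\[
r\ln(1/\epsilon)\le1+\ln(r/\epsilon),
\]
because the right-hand side is concave in $r$ and the inequality holds at both endpoints. Thus $\epsilon^r\ge\epsilon/(er)$. For $u=r/\epsilon\ge25$, this gives $-\phi_K\ge(u^2-4)/(eu)>9$. It follows that every $s\in A_K(z)$ satisfies
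\[
\nu_s\{p:\ |p-z|\le25\epsilon\}>1/2,
\]
which proves the disjointness.

It remains to find many points $z$ for which $A_0(z)$ is nonempty. Let $z_s\in\Theta$ be the mean of $\nu_s$. Call $s$ {\it sharp} if $\int|p-z_s|^2\dd\nu_s<4\epsilon^2$, that is, if $s\in A_0(z_s)$. The posterior mean has MSE at most $\epsilon^2$. By Markov's inequality, the state is sharp with probability at least $3/4$, and $|p-z_s|\le2\epsilon$ with probability at least $3/4$. Among the points $z_s$ of sharp states, choose a maximal set $z^{(1)},\ldots,z^{(N)}$ with pairwise distances greater than $50\epsilon$. The balls of radius $52\epsilon$ around these points have total prior probability at least $1/2$. Hence $N\ge c_1\epsilon^{-d}$, where $c_1>0$ depends only on $d$. In particular, $N\ge2$ for small $\epsilon$.

The sets $A_K(z^{(j)})$ are nonempty and disjoint, and so none of them is the whole state space. By the first claim, each of them has at least $K+1$ elements. Consequently,
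\[
S\ge N(K+1)\ge\frac{c_1}{2\beta}\,\epsilon^{-d}\ln\frac1\epsilon .
\]
For large $S$, this fails when $\epsilon^2=2c\,(\ln S/S)^{2/d}$ and $c$ is small enough. In view of the first observation of Section 2, we obtain $D_d(S)\ge c\,(\ln S/S)^{2/d}$ for every $d\ge2$.

\begin{thebibliography}{99}

\bibitem{AT89}
V.~Anantharam and P.~Tsoucas, ``A proof of the Markov chain tree theorem,'' {\it Statist.\ Probab.\ Lett.}, vol.~8, pp.~189--192, 1989.

\bibitem{BOS21}
T.~Berg, O.~Ordentlich, and O.~Shayevitz, ``Deterministic finite-memory bias estimation,'' {\it Proc.\ COLT}, 2021; arXiv:2206.09390.

\bibitem{BOS24}
T.~Berg, O.~Ordentlich, and O.~Shayevitz, ``Statistical inference with limited memory: a survey,'' arXiv:2312.15225.

\bibitem{BSO20}
T.~Berg, O.~Shayevitz, and O.~Ordentlich, ``Binary hypothesis testing with deterministic finite-memory decision rules,'' arXiv:2005.07445.

\bibitem{CL78}
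B.~Chandrasekaran and K.~B.~Lakshmanan, ``Finite memory multiple hypothesis testing: close-to-optimal schemes for Bernoulli problems,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~24, no.~6, 1978.

\bibitem{FFHT24}
M.~U.~Farooq, T.~Fritz, E.~Haapasalo, and M.~Tomamichel, ``Matrix majorization in large samples,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~70, no.~5, 2024.

\bibitem{GL95}
R.~D.~Gill and B.~Y.~Levit, ``Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound,'' {\it Bernoulli}, vol.~1, pp.~59--79, 1995.

\bibitem{Gurantz74}
I.~Gurantz, {\it Application of a Generalized Data Processing Theorem}, M.Sc.\ final paper, Technion, Haifa, 1974.

\bibitem{HC70}
M.~E.~Hellman and T.~M.~Cover, ``Learning with finite memory,'' {\it Ann.\ Math.\ Statist.}, vol.~41, no.~3, pp.~765--782, 1970.

\bibitem{JT18}
A.~Jain and H.~Tyagi, ``Effective memory shrinkage in estimation,'' {\it Proc.\ IEEE ISIT}, 2018.

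\bibitem{Kitaev95}
A.~Yu.~Kitaev, ``Quantum measurements and the Abelian stabilizer problem,'' arXiv:quant-ph/9511026.

\bibitem{LR86}
F.~T.~Leighton and R.~L.~Rivest, ``Estimating a probability using finite memory,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~32, no.~6, pp.~733--742, 1986.

\bibitem{MP26}
M.~A.~Managoli and V.~M.~Prabhakaran, ``Memory constrained adversarial hypothesis testing,'' arXiv:2605.12063.

\bibitem{Merhav12}
N.~Merhav, ``Data processing inequalities based on a certain structured class of information measures with application to estimation theory,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~58, no.~8, 2012.

\bibitem{Sag70}
D.~Sagalowicz, {\it Hypothesis Testing with Finite Memory}, Ph.D.\ dissertation, Stanford University, 1970.

\bibitem{Sam73}
F.~J.~Samaniego, ``Estimating a binomial parameter with finite memory,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~19, no.~5, pp.~636--643, 1973.

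\bibitem{Yak74}
S.~Yakowitz, ``Multiple hypothesis testing by finite memory algorithms,'' {\it Ann.\ Statist.}, vol.~2, no.~2, pp.~323--336, 1974.

\bibitem{ZZ75}
M.~Zakai and J.~Ziv, ``A generalization of the rate-distortion theory and applications,'' in {\it Information Theory: New Trends and Open Problems}, G.~Longo, Ed., Springer, 1975, pp.~87--123.

\end{thebibliography}
\end{document}
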